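\documentclass[aps,pra,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\ensuremath{\textstyle\frac{1}{2}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Simultaneous and strongly coupled multi-spin control from one-spin pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band-schematic pulses, optimised for an isolated spin-\half, are known to control a spin system if its couplings are weak and only one spin is irradiated at a time. Outside this regime it has been necessary either to optimise on several spins, or to keep the pulse length $T$ well below $1/J$. We prove that one-spin pulses can be applied to all spins at once, in systems of any size and spin, including strongly coupled ones, with an error set by an `effective duration' $\tau$ that can be far shorter than $T$. The error per coupling is $O(J\tau)$ for weak coupling, however long the pulses, and $O(J\tau(1+JT))$ in general. For any band-schematic waveform with a flip angle below $180^\circ$, $\tau$ is bounded by a constant times the sum of the dead time, the inverse bandwidth and a term proportional to the design tolerance. The dependence on dead time is optimal, and for pulses with one evolution delay we obtain the sharp constant. We apply these results to band-selective pulses, where $T/\tau$ can be arbitrarily large, and to an INEPT transfer in which both spins are refocused by concurrent shaped pulses.
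\end{abstract}

\maketitle

\section{Introduction}
Shaped radiofrequency (RF) pulses in nuclear magnetic resonance (NMR) are usually designed on one spin and then used on many. For an isolated spin-\half, optimal control~\cite{khaneja} is fast enough to tailor pulses to an individual sample~\cite{seedless}. In a molecule, the couplings remain active while the pulse is applied, and we need to know what they do.

Many pulses behave like an ideal rotation $U$ between two delays~\cite{gershenzon,lescop,braun}. Lescop \textit{et al}.\ found from two-spin simulations that such schemes also describe heteronuclear coupling evolution~\cite{lescop}. Lim \textit{et al}.\ recently turned this into a general framework~\cite{lim}. They call a pulse of length $T$ \emph{band-schematic} if its one-spin propagator is
\begin{equation}
V_{\mathrm S}=Z(b\Omega T)\,U\,Z(a\Omega T),\qquad Z(\phi)=\rme^{-\rmi\phi I_z},
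\label{eq:schem}
\end{equation}
with the same $a$, $b$ and $U$ across a band of offsets $\Omega$. If the couplings are weak, quadrupolar terms vanish and one spin is irradiated at a time, the Hamiltonian is block diagonal, and Equation~\ref{eq:schem} carries over to a system of any size. For simultaneous pulses or strong coupling, they conclude that either multi-spin optimisation or $T\ll1/J$ is needed. These cases are common: a proton pulse irradiates every proton in its band, and those protons are coupled to each other.

Both alternatives have been explored. Concurrent pulses on two heteronuclei have been obtained by two-spin optimisation~\cite{ehni13,ehni22}. Pulses can also be shaped to cancel successive orders of an expansion in their duration~\cite{pasini,klv}, an approach that continues to be developed~\cite{kim,chen}. These methods need purpose-built waveforms, and the expansions need the unwanted interactions to be small on the scale of $1/T$. They do not say whether an existing one-spin pulse will work when $JT$ is of order one or larger.

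We show that this is decided by the one-spin offset profile. A pulse whose profile varies slowly with offset is effectively short, even if its waveform is long. For a band-schematic pulse the relevant times are the inverse bandwidth and the \emph{dead time}
\begin{equation}
D=(1-a-b)T .
\end{equation}
When these are short compared with $1/J$, the schematic picture extends to simultaneous irradiation and to strong, dipolar and quadrupolar couplings, with explicit error bounds and without further optimisation. The result of Ref.~\cite{lim} is recovered as a special case. All results are analytic, and the proofs are given in the appendices.

\section{Results}

\subsection{Controlling ensembles of spins, pulsing all of them at once}
\label{sec:main}
We consider nuclei of any spin $s_j$, with Hamiltonian $\cH_0+\sum_j\boldsymbol\omega_j(t)\cdot\bI_j$ for $0\le t\le T$. The transverse fields $\boldsymbol\omega_j$ are integrable waveforms or trains of hard pulses, and spins of the same species see the same field. The background is $\cH_0=\sum_j\Omega_jI_{jz}+\cH_J$, where
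\begin{equation}
\cH_J=\sum_{j\le k}J^\parallel_{jk}I_{jz}I_{kz}+\sum_{j<k}J^\perp_{jk}\left(I_{jx}I_{kx}+I_{jy}I_{ky}\right)
\end{equation}
and $J^\perp_{jk}=0$ between different species. This includes full isotropic couplings, secular dipolar couplings and, through the terms with $j=k$, first-order quadrupolar couplings. By weak coupling we mean that all $J^\perp_{jk}$ and $J^\parallel_{jj}$ vanish. We measure the total and the local coupling strength by
\begin{equation}
\Lambda=\sum_{j\le k}g_{jk},\qquad \lambda=\max_j\sum_kg_{jk},\qquad g_{jk}=g_{kj}=\left(|J^\parallel_{jk}|+2|J^\perp_{jk}|\right)s_js_k .
\end{equation}
Frequencies are angular, and $\|\cdot\|$ is the operator norm.

Let $V(t;\Omega)$ be the propagator of one of the waveforms for an isolated spin-\half. We choose an instant $t_*\in[0,T]$, common to all channels, and define the \emph{profile} $P(\Omega)$ by
\begin{equation}
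V(T;\Omega)=Z\bigl(\Omega(T-t_*)\bigr)\,P(\Omega)\,Z(\Omega t_*).
\label{eq:profile}
\end{equation}
If every pulse acted instantaneously at $t_*$, the propagator of the whole system would be
\begin{equation}
\cV_{\mathrm{inst}}=\rme^{-\rmi\cH_0(T-t_*)}\Bigl[\,\bigotimes_jP_j(\Omega_j)\Bigr]\rme^{-\rmi\cH_0t_*},
\label{eq:inst}
\end{equation}
with each rotation acting on a spin $s_j$. The true propagator $\cV$ always lies within $2\Lambda T$ of this, which is the usual short-pulse estimate.

To improve on it we follow the one-spin trajectory $z(t)$, the unit vector defined by $V^\dagger I_zV=z\cdot\bI$. Its time average is the evolution vector $\vec p$ of Ref.~\cite{lim}, and its running integral is the space curve used in geometric pulse design~\cite{zeng}. For an instantaneous pulse this curve consists of two straight lines. We measure the departure from these lines by
\begin{equation}
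\sigma(\Omega)=\max\left\{\max_{t\le t_*}\Bigl|\int_0^t[z(t')-z(0)]\,\rmd t'\Bigr|,\ \max_{t\ge t_*}\Bigl|\int_t^T[z(t')-z(T)]\,\rmd t'\Bigr|\right\},
\end{equation}
which is zero for an unpulsed spin. We say that the pulses have \emph{effective duration} $\tau$ if, for every spin $j$,
\begin{equation}
\sigma_j(\Omega)\le\tau\quad\text{whenever}\quad|\Omega-\Omega_j|\le1/\tau .
\label{eq:tau}
\end{equation}
This is a one-spin condition. If it holds, then for any couplings and any RF amplitudes (Appendix~\ref{app:multi})
\begin{equation}
\|\cV-\cV_{\mathrm{inst}}\|\le11\,\Lambda\tau\,(1+2\lambda T).
\label{eq:general}
\end{equation}
For weak coupling the length of the pulses drops out completely, and
\begin{equation}
\|\cV-\cV_{\mathrm{inst}}\|\le\left[12+16(1+\mu)\sqrt M\right]\Lambda\tau .
\label{eq:weak}
\end{equation}
Here $M$ is the largest number of lines in a multiplet, and $\mu$ is the largest sum of spin quantum numbers over one spin and its coupling partners. In both bounds the error per coupling depends only on the local structure of the system, and not on its size.

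An unpulsed spin with no $J^\perp$ couplings has a conserved $I_z$, and merely shifts the offsets of its neighbours~\cite{lim}. We can apply the bounds for each value of these shifts, and omit the couplings of such spins from $\Lambda$ and $\lambda$. With weak coupling and one pulsed spin this leaves $\Lambda=0$, and we regain the exact one-spin description (Table~\ref{tab}).

\begin{table}
\begin{tabular}{llll}
\textbf{Couplings}&\textbf{Irradiation}&\textbf{Error}&\textbf{Source}\\ \hline
weak&one spin&$0$&Ref.~\cite{lim}\\
any&all spins&$2\Lambda T$&short-pulse estimate\\ \hline
weak&all spins&$O(\Lambda\tau)$, for any $T$&Equation~\ref{eq:weak}\\
any&all spins&$11\Lambda\tau(1+2\lambda T)$&Equation~\ref{eq:general}\\
weak, two spins-\half&both, with $b=0$&$\half|J|\sqrt{D_ID_S}\,(1+|J|T/\pi)$&Equation~\ref{eq:pair}
\end{tabular}
\caption{Bounds on the error of a one-spin description, omitting the design tolerance of the pulses. The last three rows are derived here.}
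\label{tab}
\end{table}

\subsection{Determining the effective duration of arbitrary pulses}
\label{sec:duration}
The definition of $\sigma$ involves the motion of the spin throughout the pulse, which a universal rotation target does not constrain directly. It is nevertheless controlled by the final propagator alone. Let $P_0(x)$ be any $\mathrm{SU}(2)$-valued function that contains only Fourier components $\rme^{\rmi xy}$ with $|y|\le w$. Let $\theta$ be the flip angle of $P_0(0)$, so that its diagonal elements have modulus $\cos(\theta/2)$. Then for every waveform (Appendix~\ref{app:cone})
\begin{equation}
\cos\frac\theta2\;\sigma(\Omega)\le8w+\frac1\pi\int_{-\infty}^{\infty}\min\Bigl(T^2,\frac4{x^2}\Bigr)\,\|P(\Omega+x)-P_0(x)\|\,\rmd x .
\label{eq:cone}
\end{equation}

The reason is causality. Suppose that the pulse is stopped at a time before $t_*$. Computed forwards from the start, the state of the spin contains only Fourier components with $y\ge0$. Computed backwards from the end, through $P$, it contains essentially only those with $y\lesssim w$. It must therefore vary slowly with offset, and its derivative with respect to offset is what $\sigma$ measures. This separation of positive and negative components is borrowed from inverse scattering~\cite{taothiele,alexis}, where smoothness of the profile is known to imply decay of the waveform~\cite{mnats}. Those results use the profile at all offsets and assume minimum phase. Equation~\ref{eq:cone} needs neither assumption, and the waveform need not decay at all.

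Now take a pulse with $\|V(T;\Omega)-V_{\mathrm S}\|\le\epsilon$ for $|\Omega-\Omega_j|\le B$, where $0\le a,b\le1$ and $U$ has flip angle $\theta<180^\circ$. We place $t_*$ between $aT$ and $(1-b)T$. Pulses on different channels can be aligned in this way by adding delays, which leaves $D$ unchanged. Equation~\ref{eq:tau} then holds with
\begin{equation}
\tau=\frac{4|D|+3\epsilon T+11/B}{\cos(\theta/2)},
\label{eq:tauschem}
\end{equation}
where we take the largest value over the pulsed spins. Different spins may lie in different bands, and nothing is assumed about the pulse outside these bands. Replacing each $P_j$ in Equation~\ref{eq:inst} by its schematic value adds at most $2\epsilon\sum_js_j$ to the error.

Equations~\ref{eq:general}, \ref{eq:weak} and \ref{eq:tauschem} together are our main result. Every quantity in Equation~\ref{eq:tauschem} is already specified when a band-schematic pulse is designed. Pulses with $|D|\ll T$ are also in routine use, and the PC9 pulses tabulated in Ref.~\cite{lim} have $|D|\le0.02\,T$ on resonance.

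The pulse need not be band-schematic. If $\|P'\|\le w$ and $\|P''\|\le w^2$ within $1/w$ of an offset $\Omega$, where the flip angle is $\theta$, then
\begin{equation}
\sigma(\Omega)\le\frac{16\,w}{\cos(\theta/2)},
\label{eq:smooth}
\end{equation}
which makes no reference to the length of the pulse.

\subsection{Simultaneous use of common pulse types}

\subsubsection{Pulses with one evolution delay}
\label{sec:onesided}
When $b=0$, as for the \verb|a90x| pulses of Ref.~\cite{lim}, we can remove the bandwidth term and obtain the sharp constant. Consider weak couplings $J_{jk}$, and let $h_j=\sum_k|J_{jk}|s_k$ be the half-width of multiplet $j$. Suppose that pulse $j$ is within $\epsilon$ of $U_jZ(a_j\Omega T)$ for $|\Omega-\Omega_j|\le h_j$, with any $U_j$. Let $d_j=(1-p_z)T$ at $\Omega_j$, which equals the dead time $D_j$ when the pulse is schematic to first order in offset. The combined action of the pulses is then
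\begin{equation}
\cV_{\mathrm S}=\Bigl[\,\bigotimes_jU_j\Bigr]\exp\Bigl(-\rmi T\Bigl[\sum_ja_j\Omega_jI_{jz}+\sum_{j<k}(a_j+a_k-1)J_{jk}I_{jz}I_{kz}\Bigr]\Bigr),
\label{eq:rule}
\end{equation}
so each coupling loses the dead times of both of its spins. The error is (Appendix~\ref{app:one})
\begin{equation}
\|\cV-\cV_{\mathrm S}\|\le6\epsilon\sum_js_j+\sum_{j<k,\ J_{jk}\neq0}2s_js_k\sqrt{d_jd_k}\,\Bigl(|J_{jk}|+\frac4\pi h_jh_kT\Bigr).
\label{eq:one}
\end{equation}
An unpulsed spin has $a_j=1$ and $d_j=0$, so the second sum vanishes when only one spin is pulsed. For two spins-\half\ it is
\begin{equation}
\frac{|J|}2\sqrt{d_Id_S}\,\Bigl(1+\frac{|J|T}\pi\Bigr).
\label{eq:pair}
\end{equation}
The factor $\half$ cannot be reduced. To first order in $J$ it is attained by \emph{every} such pulse, when applied to two spins at equal offsets. Pulses with $a=0$ obey the same bounds with the time order reversed.

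\subsubsection{Band-selective pulses}
\label{sec:selective}
A selective pulse has to be long. The off-diagonal element $\beta(\Omega)$ of its propagator obeys $|\beta'|\le T/2$, so for a given flip angle a transition region of width $\Gamma$ requires $T\gtrsim1/\Gamma$. Its effective duration need not be long.

Consider a Shinnar--Le Roux pulse~\cite{pauly} with the usual minimum-phase diagonal element, and with $t_*=T/2$. Suppose that $|\beta|\le\beta_{\max}<1$ everywhere, and that $\beta$ is within $\epsilon$ of a constant for offsets within $B$ of each spin. The spins may be in either the pass band or the stop band. Then (Appendix~\ref{app:slr})
\begin{equation}
\tau\le C\left[\frac1B+\epsilon T\ln\Bigl(2+\frac{BT}\epsilon\Bigr)\right],
\label{eq:slr}
\end{equation}
where $C$ depends only on $\beta_{\max}$. Smoothing a rectangular profile with a Gaussian gives $T=O(\Gamma^{-1}\ln(1/\epsilon))$. For $\Gamma\ll B$, the choice $\epsilon=(\Gamma/B)^2$ therefore gives $\tau=O(1/B)$.

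The ratio $T/\tau$ grows at least in proportion to $B/\Gamma$, and so is unbounded. In particular, if $\Gamma\ll|J|\ll B$, two such pulses applied simultaneously to a heteronuclear pair have $|J|T\gg1$, and yet act as instantaneous rotations with error $O(|J|/B)$.

\subsubsection{Refocusing pulses}
Equation~\ref{eq:tauschem} diverges at $\theta=180^\circ$, and this reflects a real failure. Three hard $180^\circ_x$ pulses at $T/6$, $T/2$ and $5T/6$ are exactly schematic at all offsets, with $a=b=\half$ and $D=0$. If the coupling partner receives one hard $180^\circ$ pulse at $T/2$, the coupling evolves for a net time $-T/3$ instead of $T$.

The \verb|a180xa| pulses of Ref.~\cite{lim} avoid this problem, because they are assembled from two evolution controlled $90^\circ$ pulses. Our bounds apply to each half, and the two errors add.

\subsubsection{Pulses with long dead times or narrow bands}
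The dependence on $D$ is unavoidable. Take a pulse consisting of hard $180^\circ_x$ and $180^\circ_{-x}$ pulses separated by $D/2$, followed by a hard rotation $U$ at time $T$. Wherever the pair is placed, this is exactly schematic at all offsets, with $a=1-D/T$ and $b=0$. Now apply such pulses to two weakly coupled spins-\half. The coupling evolves for $T$ if the two pairs coincide, and for $T-2D$ if they do not overlap. The two propagators differ by $2|\sin(JD/4)|$. Any prediction based only on the schematic parameters is thus wrong by at least $|\sin(JD/4)|$ in one of the two cases. For $a=b=0$, where $D=T$, no general improvement on the condition $T\ll1/J$ is possible.

The term $1/B$ cannot be dropped from Equation~\ref{eq:tauschem} either. A rectangular $90^\circ$ pulse has $a=b=2/\pi$ near resonance, and so has a negative dead time. Preceding it by a suitable pair of $180^\circ$ pulses gives $D=0$ and $\epsilon=O(B^2T^2)$. As $B\to0$ the other two terms vanish, while $\sigma$ keeps a fixed positive value.

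\subsection{Use of simultaneous pulses in INEPT transfers}
The JINEPT element of Ref.~\cite{lim} irradiates spin $I$ continuously with four pulses of length $T$, but relies on a brief $180^\circ$ pulse on spin $S$. We can replace this by two further \verb|a90x| pulses, applied concurrently with the two central pulses on $I$:
\begin{equation}
\cV=V_{I,a90y}\,\bigl(V'_{I,a90x}\,\Vert\,V'_{S,a90x}\bigr)\,\bigl(V_{I,a90x}\,\Vert\,V_{S,a90x}\bigr)\,V'_{I,a90x}.
\end{equation}
Here $\Vert$ denotes simultaneous application, and a prime denotes the order/phase reversed partner, whose delay follows its rotation. By Equation~\ref{eq:rule} both chemical shifts are refocused, and the coupling is active for
\begin{equation}
\Delta=(4a_I+2a_S-2)\,T .
\end{equation}
Apart from the design tolerance, the error for a two-spin system is at most twice Equation~\ref{eq:pair}. Only one pulse is needed for each channel, and each is optimised on one spin.

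To illustrate the size of the bound we use the values in Ref.~\cite{lim}, $J/2\pi=138.6$\,Hz, $T=946\,\mu$s and $a=0.95$, and assume that an $S$ pulse with the same $T$ and $a$ is available. Then $JT=0.82$, so the pulses are not short, and the short-pulse estimate is $0.41$ for each concurrent segment. The dead time is only $47\,\mu$s, and Equation~\ref{eq:pair} gives $0.026$. For the whole element, the infidelity caused by simultaneous irradiation is below $3\times10^{-3}$ for any initial state.

\section{Discussion}
One-spin pulses can control coupled systems without being confined to one spin at a time, and without the weak coupling approximation. The quantity that must be small is the product of the coupling and the effective duration. This gives a simple design rule: make $a+b$ close to one over a band much wider than the couplings. The same rule covers homonuclear couplings, concurrent pulses on several channels and residual quadrupolar interactions. The bounds hold separately at each $B_1$ value, so they apply across the range for which a pulse was made robust.

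There are limits to these results. The constants in Equations~\ref{eq:general}, \ref{eq:weak} and \ref{eq:tauschem} have not been optimised. For pulses with a modest product $BT$ it will be better to evaluate $\sigma$ directly from a one-spin calculation, or to use Equation~\ref{eq:one}. For strong coupling we have not removed the factor $1+2\lambda T$, so we need $\Lambda\lambda\tau T\ll1$ as well as $\Lambda\tau\ll1$. Relaxation is not included. Finally, pulses with long dead times gain nothing, and for these multi-spin optimisation~\cite{ehni13,ehni22} remains useful.

\appendix

\section{One-spin trajectories and the multi-spin propagator}
\label{app:multi}
Let $e$ be the unit vector along the $z$ axis, and let $v^\times$ be the matrix of the cross product with $v$. We write $Q=ee^{\mathsf T}$ and $\Pi=1-Q=-(e^\times)^2$. A one-spin propagator defines a rotation matrix $R(t;\Omega)$ through $V^\dagger\bI V=R\,\bI$. This matrix is the same for any spin, and obeys $\dot R=(\Omega e+\boldsymbol\omega)^\times R$. The trajectory is $z=R^{\mathsf T}e$, and we set $\delta=z-e$. As $z$ is a unit vector, $|\delta|^2=-2e\cdot\delta$. So if $\sigma\le\tau$, then for all $t\le t_*$
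\begin{equation}
\Bigl|\int_0^t\delta\,\rmd t'\Bigr|\le\tau,\qquad\int_0^t|\delta|^2\,\rmd t'\le2\tau .
\label{eq:delta}
\end{equation}

Next we compare the offsets $\Omega$ and $\Omega+x$ under the same waveform, marking the second by a prime. The RF field cancels from the time derivative of $G=R^{\mathsf T}R'$, and
\begin{equation}
\partial_tG=x\,R^{\mathsf T}e^\times R'=x\,z^\times G,\qquad\partial_xG=G\Bigl(\int_0^tz'\,\rmd t'\Bigr)^{\!\times}.
\label{eq:G}
\end{equation}
If $\sigma\le\tau$ at all intermediate offsets, integrating the second equation gives
\begin{equation}
\|G-\exp(xt\,e^\times)\|\le|x|\tau\qquad(t\le t_*).
\label{eq:Gbound}
\end{equation}
This holds for the offsets of any two spins of the same species. If $|x|\le2/\tau$, Equation~\ref{eq:tau} covers the intermediate offsets, and otherwise the right-hand side exceeds 2.

\subsection{Reduction to one side of the pulse}
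In the toggling frame~\cite{haeberlen} of the offsets and RF fields, the propagator up to time $t$ is $[\bigotimes_jV_j(t;\Omega_j)]\,W_1(t)$. Here $W_1$ is generated by $\cH_1(t)$, which is $\cH_J$ with each $\bI_j$ replaced by $R_j(t;\Omega_j)\bI_j$. Let $W_2$ and $\cH_2$ be the same operators with the RF switched off. If $W_1(t_*)$ is close to $W_2(t_*)$ then, with the same error,
\begin{equation}
\cV(t_*,0)\approx\Bigl[\,\bigotimes_jV_j(t_*,0)\,Z_j(-\Omega_jt_*)\Bigr]\rme^{-\rmi\cH_0t_*}.
\end{equation}
The adjoint $\cV(T,t_*)^\dagger$ is generated by the time-reversed Hamiltonian with its sign changed. This has the same form as the original, and its one-spin trajectories are $R(T)z(T-t)$. They obey Equation~\ref{eq:delta} up to time $T-t_*$, by the second half of the definition of $\sigma$. The same estimate therefore gives
\begin{equation}
\cV(T,t_*)\approx\rme^{-\rmi\cH_0(T-t_*)}\Bigl[\,\bigotimes_jZ_j\bigl(-\Omega_j(T-t_*)\bigr)V_j(T,t_*)\Bigr].
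\end{equation}
The product of these two expressions is $\cV_{\mathrm{inst}}$. It is enough to bound $\|W_1(t_*)-W_2(t_*)\|$ and add the errors from the two sides.

For any Hermitian $K(t)$ with $K(0)=0$, the propagator $\rme^{\rmi K}W_1$ is generated by
\begin{equation}
\cH_K=\rme^{\rmi K}\cH_1\rme^{-\rmi K}-\int_0^1\rme^{\rmi uK}\dot K\,\rme^{-\rmi uK}\,\rmd u .
\label{eq:HK}
\end{equation}
Two propagators differ by at most the integrated norm of the difference of their generators, and so
\begin{equation}
\|W_1(t_*)-W_2(t_*)\|\le\|K(t_*)\|+\int_0^{t_*}\|\cH_K-\cH_2\|\,\rmd t .
\label{eq:compare}
\end{equation}
This is a form of the integration by parts used in averaging theory~\cite{burgarth}. We apply it with two choices of $K$.

\subsection{General couplings}
Take $K(t)=\int_0^t(\cH_1-\cH_2)\,\rmd t'$. Inserting $\dot K=\cH_1-\cH_2$ in Equation~\ref{eq:HK} gives
\begin{equation}
\|\cH_K-\cH_2\|\le\half\|[K,\cH_1]\|+\half\|[K,\cH_2]\| .
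\end{equation}
We estimate $K$ one coupling at a time. For a real $3\times3$ matrix $N$, the singular value decomposition shows that $\|\bI_j^{\mathsf T}N\bI_k\|\le s_js_k\|N\|_1$, where $\|N\|_1$ is the sum of the singular values. Unprimed and primed quantities now refer to spins $j$ and $k$.

For a longitudinal coupling, including the case $j=k$, the relevant matrix is
\begin{equation}
zz'^{\mathsf T}-ee^{\mathsf T}=\delta e^{\mathsf T}+e\delta'^{\mathsf T}+\delta\delta'^{\mathsf T}.
\end{equation}
By Equation~\ref{eq:delta} and the Cauchy--Schwarz inequality, its integral has $\|\cdot\|_1\le\tau+\tau+2\tau=4\tau$.

For a transverse coupling the matrix in $\cH_1$ is $Y=R^{\mathsf T}\Pi R'$. We cannot integrate this directly, but Equation~\ref{eq:G} lets us integrate $X=R^{\mathsf T}e^\times R'$. Write $X_0$ and $Y_0$ for their values without RF, and $x=\Omega_k-\Omega_j$. Then
\begin{equation}
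N=\int_0^t(X-X_0)\,\rmd t'=\frac{G-\exp(xt\,e^\times)}x,\qquad\|N\|\le\tau,
\end{equation}
by Equation~\ref{eq:Gbound}. For $x=0$ we have $N=(\int_0^t\delta\,\rmd t')^\times$, with the same bound.

The two matrices have unit norm and are related by $Y=-z^\times X=-Xz'^\times$. Since $z^{\mathsf T}X=0$, $z^{\mathsf T}Y=0$ and $Yz'=0$, we have $\|QX\|\le|\delta|$ and $e^{\mathsf T}Ye=\delta^{\mathsf T}Y\delta'$. Using also $\Pi\delta^\times\Pi=(e\cdot\delta)e^\times=-\half|\delta|^2e^\times$, we split $Y$ into three parts,
\begin{equation}
\begin{split}
\Pi Y&=-e^\times X+\half|\delta|^2e^\times X-\Pi\delta^\times QX,\\
QY\Pi&=-QXe^\times-QX\delta'^\times\Pi,\\
QYQ&=(\delta^{\mathsf T}Y\delta')\,Q .
\end{split}
\end{equation}
As $e^\times$ has rank two and $Q$ has rank one, it follows that
\begin{equation}
\|Y+e^\times X+QXe^\times\|_1\le2|\delta|^2+2|\delta||\delta'| .
\end{equation}
The left-hand side vanishes for $X_0$ and $Y_0$. Therefore
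\begin{equation}
\Bigl\|\int_0^t(Y-Y_0)\,\rmd t'\Bigr\|_1\le\|e^\times N\|_1+\|QNe^\times\|_1+8\tau\le11\tau .
\end{equation}

The pair $j,k$ thus contributes at most $(4|J^\parallel_{jk}|+11|J^\perp_{jk}|)s_js_k\tau\le\frac{11}2g_{jk}\tau$ to $\|K\|$, and $\|K\|\le\frac{11}2\Lambda\tau$. Each contribution commutes with all terms of $\cH_1$ and $\cH_2$ except those involving $j$ or $k$, whose norms sum to at most $2\lambda$. Hence each of $\|[K,\cH_1]\|$ and $\|[K,\cH_2]\|$ is at most $22\Lambda\lambda\tau$. Equation~\ref{eq:compare} gives $\frac{11}2\Lambda\tau+22\Lambda\lambda\tau t_*$ for this side, and adding the other side gives Equation~\ref{eq:general}.

\subsection{Weak couplings}
Now $\cH_2=\cH_J$. Let $\cB_j=\sum_kJ_{jk}I_{kz}$ be the field at spin $j$ from its neighbours. It has norm $h_j$ and at most $M$ distinct eigenvalues, and $\sum_js_jh_j=2\Lambda$. We may assume that all $h_j\le1/\tau$, since otherwise $\Lambda\tau>\half$ and Equation~\ref{eq:weak} is trivial. Exactly,
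\begin{equation}
\cH_1=\cH_J+\sum_j(\delta_j\cdot\bI_j)\,\cB_j+\sum_{j<k}J_{jk}(\delta_j\cdot\bI_j)(\delta_k\cdot\bI_k).
\label{eq:split}
\end{equation}
Write this as $\cH_J+\cH_\perp+L$, where $\cH_\perp=\sum_j(\Pi\delta_j\cdot\bI_j)\cB_j$. The remainder $L$ is quadratic in the $\delta_j$, because $e\cdot\delta=-\half|\delta|^2$. By Equation~\ref{eq:delta}, $\int_0^{t_*}\|L\|\,\rmd t\le4\Lambda\tau$.

We remove $\cH_\perp$ using the one-spin solutions at the lines of each multiplet. For $|x|\le h_j$, define $\eta_j(t;x)=Ge-e$, with $G$ formed from the offsets $\Omega_j$ and $\Omega_j+x$. Equation~\ref{eq:Gbound} gives $|\eta_j|\le|x|\tau$. Since $|Re-e|=|\delta|$, we also have
\begin{equation}
|\eta_j|=|R'e-Re|\le|\delta'|+|\delta|,\qquad\int_0^{t_*}|\eta_j|^2\,\rmd t\le8\tau .
\end{equation}
Let $\eta_j^*(t)$ be the largest $|\eta_j(t;x)|$ over the eigenvalues $x$ of $\cB_j$. Then $\int(\eta_j^*)^2\,\rmd t\le8M\tau$, and for any two spins
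\begin{equation}
\int_0^{t_*}\eta_k^*\,|\delta_j|\,\rmd t\le4\sqrt M\,\tau .
\label{eq:eta}
\end{equation}

By Equation~\ref{eq:G}, $\dot\eta_j=x\,(e+\delta_j)\times(e+\eta_j)$. The vector $\kappa_j=e\times\eta_j$ therefore obeys
\begin{equation}
\dot\kappa_j=x\,(\Pi\delta_j+e\times\kappa_j)+x\,e\times(\delta_j\times\eta_j).
\end{equation}
We choose $K=\sum_j\kappa_j(t;\cB_j)\cdot\bI_j$, which is Hermitian and has $\|K\|\le2\Lambda\tau$. As $\rmi[\kappa_j\cdot\bI_j,\cH_J]=\cB_j\,(e\times\kappa_j)\cdot\bI_j$,
\begin{equation}
\dot K=\cH_\perp+\rmi[K,\cH_J]+L',\qquad\|L'\|\le\sum_js_jh_j|\delta_j|\,\eta_j^* .
\end{equation}
In Equation~\ref{eq:HK} the terms containing $\cH_J$ now combine exactly,
\begin{equation}
\rme^{\rmi K}\cH_J\rme^{-\rmi K}-\int_0^1\rme^{\rmi uK}\,\rmi[K,\cH_J]\,\rme^{-\rmi uK}\,\rmd u=\cH_J ,
\end{equation}
leaving $\|\cH_K-\cH_J\|\le\|L\|+\|L'\|+\half\|[K,\cH_\perp]\|$.

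Term $k$ of $K$ commutes with term $j$ of $\cH_\perp$ unless $k$ equals $j$ or is coupled to it. By Equation~\ref{eq:eta}, the integrals of $\|L'\|$ and $\half\|[K,\cH_\perp]\|$ are at most $8\sqrt M\Lambda\tau$ and $8\mu\sqrt M\Lambda\tau$. Equation~\ref{eq:compare} gives $[6+8(1+\mu)\sqrt M]\Lambda\tau$ for each side, which proves Equation~\ref{eq:weak}.

\section{Calculation of the effective duration}
\label{app:cone}
We say that $f$ has spectrum in an interval if $f(x)=\int\rme^{\rmi xy}\,\rmd m(y)$ for a finite measure $m$ supported there. The Dyson series in the RF field shows that a spin-\half\ propagator over a time $t$, as a function of offset, has spectrum in $[-t/2,t/2]$. We will use the Fej\'er kernel
\begin{equation}
\Phi_q(x)=\frac{1-\cos qx}{\pi x^2},\qquad\int\Phi_q\,\rmd x=q,\qquad0\le\Phi_q\le\frac1{2\pi}\min\Bigl(q^2,\frac4{x^2}\Bigr).
\end{equation}
Its Fourier transform is a triangle. With $(u)_+=\max(u,0)$,
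\begin{equation}
\int(q-|y-y_0|)_+\,\rmd m(y)=\int\Phi_q(x)\,\rme^{-\rmi xy_0}f(x)\,\rmd x .
\label{eq:fejer}
\end{equation}

\subsection{Derivation of the general bound}
Fix $t\le t_*$, and write $\tilde\Omega=\Omega+x$. At this offset, $V(T)=V(T,t)V(t)$ and Equation~\ref{eq:profile} give
\begin{equation}
V(t)\,Z(-\tilde\Omega t_*)\,P^\dagger=V(T,t)^\dagger\,Z\bigl(\tilde\Omega(T-t_*)\bigr).
\end{equation}
Applying this to $|\up\rangle$ and multiplying by $\rme^{\rmi\tilde\Omega(t-t_*)/2}$, we obtain
\begin{equation}
\overline{P_{\up\up}}\,\psi_\up+\overline{P_{\up\dn}}\,\psi_\dn=\chi ,
\label{eq:causal}
\end{equation}
where the three unit vectors and their spectra in $x$ are
\begin{equation}
\begin{aligned}
\psi_\up&=\rme^{\rmi\tilde\Omega t/2}\,V(t)|\up\rangle,&&[0,\,t],\\
\psi_\dn&=\rme^{\rmi\tilde\Omega(t/2-t_*)}\,V(t)|\dn\rangle,&&[-t_*,\,t-t_*],\\
\chi&=\rme^{-\rmi\tilde\Omega(T-t)/2}\,V(T,t)^\dagger|\up\rangle,&&[t-T,\,0].
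\end{aligned}
\end{equation}
Only $\psi_\up$ has components with $y>0$. Its derivative is the quantity we need, since $\rmi V^\dagger\partial_\Omega V=\int_0^tz\,\rmd t'\cdot\bI$ gives
\begin{equation}
|\partial_x\psi_\up|=\half\Bigl|\int_0^t\delta\,\rmd t'\Bigr| .
\label{eq:deriv}
\end{equation}

Now replace $P$ by $P_0$ in Equation~\ref{eq:causal}. As $\psi_\up$ and $\psi_\dn$ are orthonormal, this adds a vector $E(x)$ to the right-hand side, with $|E|\le\|P-P_0\|$. Let $f=\overline{(P_0)_{\up\up}}\,\psi_\up$, with measure $m$. Then $|f|\le1$ and $f$ has spectrum in $[-w,t+w]$, while
\begin{equation}
f-E=\chi-\overline{(P_0)_{\up\dn}}\,\psi_\dn
\end{equation}
has spectrum in $(-\infty,w]$. We evaluate $-\rmi f'(0)=\int y\,\rmd m$ using
\begin{equation}
y=(y-w)_++w-(w-y)_+ .
\end{equation}

On the spectrum of $f$, the first term agrees with the triangle having $q=t$ and $y_0=w+t$. This triangle vanishes on the spectrum of $f-E$, so by Equation~\ref{eq:fejer} it contributes at most $\int\Phi_t|E|\,\rmd x$. The second term contributes at most $w$. The third agrees with the triangle having $q=2w$ and $y_0=-w$, and contributes at most $2w$.

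Bernstein's inequality states that a function of modulus at most one, with spectrum in $[-w,w]$, has derivative at most $w$. Applying it to $(P_0)_{\up\up}$ and using the product rule, we find at $x=0$
\begin{equation}
\cos\frac\theta2\;|\partial_x\psi_\up|\le|f'(0)|+w\le4w+\int\Phi_t(x)\,\|P(\Omega+x)-P_0(x)\|\,\rmd x .
\end{equation}
With Equation~\ref{eq:deriv}, this bounds the first half of $\sigma$. For the second half we use the time-reversed pulse of Appendix~\ref{app:multi}, with instant $T-t_*$. Its profile at offset $-\Omega$ is $P(\Omega)^\dagger$, so the same argument applies with the same $w$ and $\theta$. This proves Equation~\ref{eq:cone}.

\subsection{Band-schematic and smooth profiles}
The weight in Equation~\ref{eq:cone}, including the factor $1/\pi$, has total integral $8T/\pi$. Its integral over $|x|>r$ is at most $8/(\pi r)$.

For a band-schematic pulse, take $P_0$ to be the profile of $V_{\mathrm S}$,
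\begin{equation}
P_0(x)=Z\bigl(\tilde\Omega(bT-T+t_*)\bigr)\,U\,Z\bigl(\tilde\Omega(aT-t_*)\bigr).
\end{equation}
Since $t_*$ lies between $aT$ and $(1-b)T$, we can take $w=|D|/2$. For $|\Omega-\Omega_j|\le B/2$ we have $\|P-P_0\|\le\epsilon$ when $|x|\le B/2$, and $\|P-P_0\|\le2$ elsewhere. Hence
\begin{equation}
\cos\frac\theta2\;\sigma(\Omega)\le4|D|+\frac8\pi\epsilon T+\frac{32}{\pi B}.
\end{equation}
The value of $\tau$ in Equation~\ref{eq:tauschem} thus exceeds $\sigma$ on this range, and has $1/\tau<B/2$, as Equation~\ref{eq:tau} requires. The spin-$s$ representation is a restriction of the $2s$-fold tensor power of spin-\half. An error $\epsilon$ in a one-spin propagator therefore becomes at most $2s\epsilon$, as stated in the text.

For a smooth profile, take $P_0(x)=P(\Omega)\exp[xP(\Omega)^\dagger P'(\Omega)]$. This has spectrum in $[-w,w]$, matches $P$ to first order, and has $\|P_0''\|\le w^2$. So $\|P-P_0\|\le w^2x^2$ for $|x|\le1/w$. The right-hand side of Equation~\ref{eq:cone} is at most $8w+8w/\pi+16w/\pi<16w$, which is Equation~\ref{eq:smooth}.

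\section{Simultaneous pulses with one evolution delay}
\label{app:one}
We use Equation~\ref{eq:split} over the whole pulse, where now $\int_0^T|\delta_j|^2\,\rmd t=2d_j$. Discarding its last sum changes the propagator by at most $\sum_{j<k}2|J_{jk}|s_js_k\sqrt{d_jd_k}$. In the interaction frame of $\cH_J$, the remaining terms are
\begin{equation}
\cH^{(j)}(t)=\rme^{\rmi\cH_Jt}\,(\delta_j\cdot\bI_j)\,\cB_j\,\rme^{-\rmi\cH_Jt},\qquad\|\cH^{(j)}\|\le s_jh_j|\delta_j| .
\end{equation}
Each term alone describes a pulse on one spin with static neighbours. The block-diagonal argument of Ref.~\cite{lim} gives its propagator exactly,
\begin{equation}
W^{(j)}(T)=\rme^{\rmi T\cB_jI_{jz}}\,V_j(T;\Omega_j)^\dagger\,V_j(T;\Omega_j+\cB_j).
\end{equation}
This is within $4s_j\epsilon$ of $\exp[\rmi(1-a_j)T\cB_jI_{jz}]$.

We next replace the propagator of $\sum_j\cH^{(j)}$ by the product $W^{(1)}W^{(2)}\cdots$. The generator of this product is the sum of the $\cH^{(k)}$, each conjugated by the factors to its left. As $\|[W^{(j)}(t),O]\|\le\int_0^t\|[\cH^{(j)}(t'),O]\|\,\rmd t'$ for any operator $O$, the error is at most~\cite{huyghebaert}
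\begin{equation}
\sum_{j<k}\int_0^T\!\rmd t\int_0^t\!\rmd t'\,\bigl\|[\cH^{(j)}(t'),\cH^{(k)}(t)]\bigr\| .
\end{equation}
The commutator vanishes if $J_{jk}=0$, as the two terms then share only $z$ operators. Otherwise its norm is at most $2s_js_kh_jh_k|\delta_j(t')||\delta_k(t)|$. Integration from $0$ to $t$ has norm $2T/\pi$ as an operator on $L^2[0,T]$, so the double integral of $|\delta_j(t')||\delta_k(t)|$ is at most $(4T/\pi)\sqrt{d_jd_k}$.

Finally we restore the factors $[\bigotimes_jV_j(T;\Omega_j)]\,\rme^{-\rmi\cH_JT}$ and replace each $V_j$ by its schematic form, at a further cost of $2s_j\epsilon$. The result is Equation~\ref{eq:rule}, with the error in Equation~\ref{eq:one}.

To show that the constant is sharp, apply the same pulse to two spins-\half\ at the same offset. We take the pulse to be schematic to first order there, so that $(1-a)T=d$ and $\epsilon=O(J^2)$. Then
\begin{equation}
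\|\cV-\cV_{\mathrm S}\|=|J|\,\|\bI^{\mathsf T}N\mathbf S\|+O(J^2),\qquad N=\int_0^Tzz^{\mathsf T}\rmd t-(T-2d)\,Q .
\end{equation}
Since $|z|=1$, the trace of $N$ is $2d$ for any waveform. The expectation of $\bI^{\mathsf T}N\mathbf S$ in the singlet state is $-\frac14\mathrm{Tr}\,N=-d/2$. The error is thus at least $|J|d/2-O(J^2)$, matching Equation~\ref{eq:pair}.

\section{Minimum-phase selective pulses}
\label{app:slr}
We use the following result~\cite{pauly}. Given a time step $\Delta t$ and a polynomial in $\rme^{\rmi\Omega\Delta t}$ of degree $T/\Delta t$, with modulus below one, there is a train of equally spaced hard pulses for which the off-diagonal element $\beta=P_{\dn\up}$ is $\rme^{-\rmi\Omega T/2}$ times that polynomial. The diagonal element $\alpha=P_{\up\up}$ can be chosen to be the polynomial with $|\alpha|^2=1-|\beta|^2$ that has no zeros in the closed unit disc. Then $\ln\alpha$ is bounded and analytic for offsets in the upper half plane, and $\arg\alpha$ is the Hilbert transform of $\ln|\alpha|$.

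Below, $C$ denotes constants that depend only on $\beta_{\max}$. Fix $\Omega$ within $B/2$ of a spin, and let $\beta_0=\beta(\Omega)$ and
\begin{equation}
u(x)=\half\ln\frac{1-|\beta(\Omega+x)|^2}{1-|\beta_0|^2}.
\end{equation}
Then $|u|\le C$ everywhere, and $|u|\le C\epsilon$ for $|x|\le B/2$. Bernstein's inequality gives $|u'|\le CT$. Up to a constant, $\arg\alpha(\Omega+x)=\varphi_1(x)+\varphi_2(x)$, where
\begin{equation}
\varphi_1=-\frac1\pi\int_{|y|>B/2}u(y)\Bigl(\frac1{y-x}-\frac1y\Bigr)\rmd y,\qquad\varphi_2=-\frac1\pi\,\mathrm{p.v.}\!\int_{|y|\le B/2}\frac{u(y)}{y-x}\,\rmd y .
\end{equation}
For $|x|\le B/4$, differentiating under the integral gives $|\varphi_1'|\le C/B$ and $|\varphi_1''|\le C/B^2$. For $\varphi_2$ we use the bound on $u'$ where $|y-x|<\min(\epsilon/T,B/4)$, and the bound on $u$ elsewhere. This gives $|\varphi_2|\le C\epsilon\ell$, with $\ell=\ln(2+BT/\epsilon)$.

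On $|x|\le B/4$, the profile is therefore within $C\epsilon\ell$ of the $\mathrm{SU}(2)$ matrix with off-diagonal element $\beta_0$ and diagonal element $\sqrt{1-|\beta_0|^2}\,\rme^{\rmi\varphi_1(x)}$, up to a constant phase in the latter. Take $P_0$ to be the exponential that matches this matrix to first order at $x=0$, as in Appendix~\ref{app:cone}. Then $w\le C/B$, and $\|P-P_0\|\le C\epsilon\ell+Cx^2/B^2$ for $|x|\le B/4$. Equation~\ref{eq:cone} gives $\sigma(\Omega)\le C(1/B+\epsilon T\ell)$. Increasing $C$ if necessary, so that $1/\tau\le B/2$, we obtain Equation~\ref{eq:slr}.

\end{document}
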